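\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hw}[1]{H_{\mathsf{#1}}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{\bf Heavy Quark Pair Production Rates with Any Number of Light Quark Loops in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The non-singlet corrections of order $\alpha_s^{n+1}n_l^n$ to the total rates for heavy quark pair production are obtained analytically for every $n$, with exact dependence on the heavy quark velocity $\beta$. The vector, axial-vector, scalar and pseudoscalar currents are treated. The Borel transform of each rate is expressed through one Meijer $G$ function and two quadratures, and its $n$-th coefficient is an explicit combination of harmonic polylogarithms of $\beta$ of weight at most $n+2$. The same function gives the ${\cal O}(\alpha_s^2)$ correction from a secondary quark of arbitrary mass. All Taylor coefficients of the correlators follow as finite sums. Near threshold the rates separate into potential, hard and ultrasoft parts, which we determine to all orders in $\alpha_sn_l$.
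\end{abstract}

\section{Introduction}

The total rates for the production of a heavy quark pair by an external current enter $e^+e^-$ annihilation, $Z$ and Higgs decays, and the sum rules for the quark masses. Hoang and Teubner~\cite{HT} calculated their ${\cal O}(\alpha_s^2n_l)$ corrections, where $n_l$ is the number of massless flavours, for four currents and all energies above threshold. They extended earlier work on the vector and scalar currents~\cite{HKT,Melnikov}. Their method of moments~\cite{HT,CHKST} applies to insertions into the gluon line whose absorptive part tends to a constant. This condition already fails for a chain of two massless quark loops.

Much has been added since. The complete ${\cal O}(\alpha_s^2)$ corrections were first approximated by Pad\'e methods~\cite{CKS}, and are now available to arbitrary numerical precision~\cite{MM} and in analytic form~\cite{Oni,CWW,WWZ}. At ${\cal O}(\alpha_s^3)$ the results for general energies are numerical. They include the double fermionic part of the vector correlator~\cite{CS} and the complete $e^+e^-$ cross section~\cite{N3LO}. The tower of terms $\alpha_s^{n+1}n_l^n$, which defines the large-$\beta_0$ limit, has been obtained analytically in special situations:
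\begin{itemize}
\item for massless quarks~\cite{Beneke93,Broadhurst,BKM} and for static--light currents~\cite{Grozin26};
\item for the purely virtual corrections~\cite{Grozin17} and the $S$-wave short distance factors at threshold~\cite{BC};
\item for individual Taylor coefficients of the correlators at $q^2=0$~\cite{GS,BMR}, each of which contains a polynomial that is computed separately.
\end{itemize}
At general energies these terms can be evaluated by integrating the massive gluon rates of Ref.~\cite{HT} numerically over the gluon mass~\cite{BBB}. To our knowledge no analytic result exists for any $n\ge2$.

In this work we determine the whole tower for all velocities and all four currents. The real radiation of a massive gluon leads to elliptic integrals, which is the main obstacle met in Ref.~\cite{HT}. We avoid them by taking the Mellin transform in the gluon mass first, and by treating real and virtual corrections together. The problem then reduces to five first order differential equations in which the Mellin variable factors out. As in Ref.~\cite{HT}, the current couples directly to the heavy quarks and singlet diagrams are left out. Terms with fewer powers of $n_l$ are not considered.

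We use the currents $\bar\Psi\gamma_\mu\Psi$, $\bar\Psi\gamma_\mu\gamma_5\Psi$, $M^0\bar\Psi\Psi$ and $iM^0\bar\Psi\gamma_5\Psi$, labelled $\Theta=V,A,S,P$, where $M^0$ is the bare mass and $\gamma_5$ anticommutes. With the pole mass $M$ and $s=q^2$ we define
\begin{equation}
x=\frac{M^2}{s},\qquad z=\frac1{4x},\qquad\beta=\sqrt{1-4x},\qquad\theta=s\frac{\dd}{\dd s}.
\end{equation}
The rates $R^\Theta$ are the imaginary parts of the current correlators (the transverse parts for $V$ and $A$). They are normalized as in Ref.~\cite{HT}, so that at Born level $R^\Theta=N_c\,r^{(0)}_\Theta$ with
\begin{equation}
r^{(0)}_\Theta=\rho_\Theta\,\beta,\qquad\rho_V=1+2x,\qquad\rho_A=\rho_S=\beta^2,\qquad\rho_P=1.
\end{equation}
We set $M=1$ where no confusion can arise. For the Borel variable $u$ we abbreviate
\begin{equation}
u_1=1-u,\qquad u_2=2-u,\qquad h=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)}.
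\end{equation}

Section~\ref{sV} contains the calculation for the vector current in QED. The other three currents need no new integrals and follow in Section~\ref{sASP}. Section~\ref{sQCD} converts the results into $\MS$ coefficients in QCD. Secondary quarks of arbitrary mass are treated in Section~\ref{sm} and the threshold region in Section~\ref{sthr}. Section~\ref{ssum} is a summary. The integral relations are derived in Appendix~\ref{aIBP}, and Appendix~\ref{aexp} collects expansions and comparisons with the literature.

\section{Heavy Quark Production through the Vector Current}\label{sV}

\subsection{The Borel Function}

Let $(\alpha/\pi)B_\Theta(u,\beta)$ be the first order QED correction to the rate, including the pole mass counterterm, when the Euclidean photon propagator $1/k^2$ is replaced by $(M^2)^u/(k^2)^{1+u}$. Longitudinal terms in the propagator do not contribute.

The currents have no anomalous dimension, so the subdivergences at large $k$ cancel between the two-loop diagrams and the counterterm. Apart from terms polynomial in $q^2$, the integral over $k$ therefore converges for $-1<\re u<1/2$. In particular $B_\Theta$ is regular at $u=0$, and each derivative in $u$ inserts a factor $\ln(M^2/k^2)$. This is the usual generating function for bubble chains~\cite{Beneke93,BB,BBB}.

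The modified propagator is a superposition of massive ones. If $r^{(1)}_\Theta(\lambda^2)$ is the sum of the real and virtual corrections for a photon of mass $\lambda$, then
\begin{equation}\label{mellin}
B_\Theta(u,\beta)=-\frac{\sin\pi u}{\pi}\int_0^\infty\frac{\dd\lambda^2}{\lambda^2}\Big(\frac{M^2}{\lambda^2}\Big)^u r^{(1)}_\Theta(\lambda^2),\qquad-1<\re u<0.
\end{equation}

With the same propagator the bare mass is~\cite{BB}
\begin{equation}
M^0=M\Big(1-\frac\alpha\pi\,\delta\Big),\qquad\delta=\frac{3h}{2uu_2}.
\end{equation}
Inserting it into the Born rate gives the counterterm contribution
\begin{equation}\label{ct}
B^{\rm ct}_\Theta=2\delta\,(\theta-\eta_\Theta)\,r^{(0)}_\Theta,\qquad\eta_V=\eta_A=0,\qquad\eta_S=\eta_P=1.
\end{equation}

\subsection{From Real Radiation to the Full Correlator}\label{sreal}

The two-loop diagrams are combinations of the Euclidean integrals
\begin{equation}
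I(n_1,n_2,n_3,n_4)=\int\frac{\dd^4k\,\dd^4l}{\pi^4}\,\frac1{D_1^{n_1}D_2^{n_2}D_3^{n_3}D_4^{n_4}D_5^{\nu}},\qquad\nu=1+u,
\end{equation}
where now $q^2=-s$ and
\[
D_1=k^2+1,\quad D_2=(k+q)^2+1,\quad D_3=l^2+1,\quad D_4=(l+q)^2+1,\quad D_5=(k-l)^2.
\]
They are defined by dimensional and analytic continuation. Their Taylor coefficients in $s$ are two-loop vacuum integrals, which are products of $\Gamma$ functions~\cite{Vlad} and finite at $d=4$ for non-integer $u$. All algebra can thus be done in four dimensions. We name
\begin{gather}
K=I(1,1,1,1),\qquad N=I(1,1,1,-1),\nonumber\\
T_0=I(1,1,1,0),\quad T_1=I(2,1,1,0),\quad T_2=I(1,2,1,0),\quad T_3=I(1,1,2,0),\\
S_0=I(0,1,1,0),\qquad S_1=I(0,2,1,0),\qquad S_2=I(0,2,2,0).\nonumber
\end{gather}
A superscript $\pm$ denotes the shift $u\to u\pm1$, and $\overline X=X-X|_{s=0}$. We also put $Y=T_1-T_2$ and $J=-\nu S_0^+$.

The coefficients of these integrals can be read off from a tree level calculation. Consider an integral in which neither the pair of lines $2,3$ nor the pair $1,4$ is present. It is either scaleless or a vacuum integral with a numerator. By power counting it adds to the normalized correlator only a polynomial in $x$, which has no cut. Every other integral that occurs can be brought by the symmetries of $I$ to the form $n_2=n_3=1$. Its coefficient is then fixed by the three-particle cut $D_2=D_3=0$, on which $D_1$, $D_4$ and $D_5$ remain independent variables.

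Let the quarks have momenta $p_{1,2}$ and the photon momentum $p_\gamma$ with $p_\gamma^2=\lambda^2$. Define
\begin{equation}
a=\frac{2p_1\!\cdot p_\gamma+\lambda^2}s,\qquad b=\frac{2p_2\!\cdot p_\gamma+\lambda^2}s,\qquad\zeta=\frac{\lambda^2}s.
\end{equation}
The real radiation rate is the integral $\int\dd a\,\dd b\,\cM_\Theta$ over the Dalitz region, where
\begin{equation}\label{MV}
\cM_V=(1+2x)\cM_1+\cM_2+2\cM_3+\cM_4
\end{equation}
and\footnote{Equations~(\ref{MV}) and (\ref{MASP}) are the unintegrated form of the real radiation rates in Appendix~A of Ref.~\cite{HT}. In the notation used there, $a+b=1-y+\zeta$. At fixed $a+b$ the integrals over $a$ of $1$, $1/(ab)$ and $a^{-2}+b^{-2}$ are $\xi$, $-2L$ and $8\xi D$, with $\xi=\sqrt{1-4x/y}\,\Lambda^{1/2}$.}
\begin{align}
\cM_1&=\frac{1-2x}{ab}-\frac1a-\frac1b-\frac{\zeta+2x}2\Big(\frac1{a^2}+\frac1{b^2}\Big),&\cM_2&=\frac{(a+b)^2}{2ab},\nonumber\\
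\cM_3&=\frac\zeta{ab},&\cM_4&=\frac{\zeta^2}{ab}-\frac\zeta a-\frac\zeta b-1.
\end{align}

On the cut we have $D_1=-sa$, $D_4=-sb$ and $D_5=-s\zeta$. For a photon of mass $\lambda$ the normalization is $\im S_0=\pi s\int\dd a\,\dd b$. Hence the terms of $\cM_i$ correspond to the integrals
\begin{equation}
1\to xS_0,\quad\frac1{ab}\to\frac s2K,\quad\frac1a+\frac1b\to-2T_0,\quad\frac1{a^2}+\frac1{b^2}\to2sT_1,\quad\frac ab+\frac ba\to2xN.
\end{equation}
The factor $1/2$ arises because $K$ has two such cuts. Each power of $\zeta$ gives a factor $-x$ and lowers $u$ by one. So $\cM_i$ corresponds to $Z_i$, where
\begin{align}\label{Z}
Z_1&=\Big(\frac s2-1\Big)K+2T_0-2T_1+T_1^-,&Z_2&=x(N+S_0),\nonumber\\
Z_3&=-\frac12K^-,&Z_4&=x\Big(\frac12K^{--}-2T_0^--S_0\Big).
\end{align}
The complete imaginary part of $Z_i$ contains the two-particle cuts as well, so the virtual corrections need no separate calculation:
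\begin{equation}\label{BVZ}
B_V=\frac1\pi\,\im\big[(1+2x)Z_1+Z_2+2Z_3+Z_4\big]+B_V^{\rm ct}.
\end{equation}

\subsection{Differential Equations}\label{sde}

Appendix~\ref{aIBP} shows that all sunrise integrals $S_i$ can be expressed through one function,
\begin{equation}\label{E}
E=\sum_{n\ge0}E_nz^n=E_0\;{}_3F_2\big(u,u,u;1,\tfrac12+u;z\big),\qquad E_n=\frac{\Gamma(1-u)}{\Gamma(1+u)}\,\frac{4^n\,\Gamma(n+u)^4}{n!^2\,\Gamma(2n+2u)}.
\end{equation}
We write $\omega=(\theta+u)E$. Using $\theta\beta=2x/\beta$, the hypergeometric equation takes the form
\begin{equation}\label{hyp}
\beta\theta(\beta\theta^2E)=-u(2+\beta^2)\theta^2E-3u^2\theta E-u^3E.
\end{equation}
Only two further integrals are needed, $K$ and $T_3$. We trade $T_3$ for the function $y$ defined by
\begin{equation}\label{y}
4T_3=\beta^2\Big(y+\frac{\theta^2E}u\Big)+(1+\beta^2)\,\theta E+\overline\omega.
\end{equation}
They satisfy, again by Appendix~\ref{aIBP},
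\begin{equation}\label{odes}
\beta^2\theta(sK)=-u\,sK-4T_3,\qquad\beta\theta(\beta y)=2u\,\theta E+u^2E.
\end{equation}

Now choose the basis
\begin{equation}\label{basis}
f=\Big(uE,\ \theta E,\ \frac\beta u\theta^2E,\ \beta y,\ usK+\overline\omega\Big)^T.
\end{equation}
Equations~(\ref{hyp})--(\ref{odes}) become
\begin{gather}
\beta\theta f_1=u\beta f_2,\qquad\beta\theta f_2=uf_3,\qquad\beta\theta f_3=-u\Big(\beta+\frac2\beta\Big)f_3-u(f_1+3f_2),\nonumber\\
\beta\theta f_4=u(f_1+2f_2),\qquad\beta\theta f_5=-\frac u\beta(f_2+f_5)-uf_4.\label{sys}
\end{gather}
The right hand sides are proportional to $u$. This is the canonical form of Ref.~\cite{Henn}, with the Borel variable in the place of the dimensional regulator.

The coefficients are real for real $u$ and $s>4$, so $\phi=\im f/\pi$ obeys the same system. Since $\beta\theta=\frac12(1-\beta^2)\,\dd/\dd\beta$, we have
\begin{equation}\label{can}
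\frac{\dd\phi}{\dd\beta}=u\,(g_+A_++g_-A_-+g_0A_0)\,\phi,\qquad g_+=\frac2{1-\beta^2},\quad g_-=\frac{2\beta}{1-\beta^2},\quad g_0=\frac1\beta,
\end{equation}
with
\begin{equation}
A_+=\left(\begin{smallmatrix}0&0&0&0&0\\0&0&1&0&0\\-1&-3&0&0&0\\1&2&0&0&0\\0&0&0&-1&0\end{smallmatrix}\right),\quad
A_-=\left(\begin{smallmatrix}0&1&0&0&0\\0&0&0&0&0\\0&0&-3&0&0\\0&0&0&0&0\\0&-1&0&0&-1\end{smallmatrix}\right),\quad
A_0=\left(\begin{smallmatrix}0&0&0&0&0\\0&0&0&0&0\\0&0&-4&0&0\\0&0&0&0&0\\0&-2&0&0&-2\end{smallmatrix}\right).
\end{equation}

\subsection{Boundary Values and Solution}\label{sbc}

Every solution of Eq.~(\ref{can}) behaves as $[1+{\cal O}(\beta)]\,\beta^{uA_0}$ times a constant vector for $\beta\to0$. We determine this vector for small negative $u$ and then continue analytically. We will find
\begin{equation}\label{bc}
\phi\to\frac2u\,\beta^{uA_0}\,C,\qquad C=(0,0,c_3,c_4,c_5)^T,
\end{equation}
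\begin{equation}\label{c}
c_3=64^{-u}\,\frac{\Gamma(1-u)\Gamma(1-2u)}{\Gamma(1+u)\Gamma(1-4u)},\qquad c_4=-h,\qquad c_5=4^{-u}\,\pi u\tan\pi u.
\end{equation}

\paragraph{The first three components.} By the duplication formula,
\begin{equation}
E_n=\frac{\mathcal A\;\Gamma(n+u)^3}{\Gamma(n+1)^2\,\Gamma(n+u+\frac12)},\qquad\mathcal A=2\sqrt\pi\,4^{-u}\,\frac{\Gamma(1-u)}{\Gamma(1+u)}.
\end{equation}
These are the Mellin moments of a Meijer function. The dispersion relation for $E$ then gives
\begin{equation}\label{meijer}
\phi_1=u\mathcal A\;G^{3,0}_{3,3}\Big(4x\,\Big|\,\begin{matrix}1,\,1,\,\frac12+u\\u,\,u,\,u\end{matrix}\Big),\qquad\phi_2=\frac{\theta\phi_1}u,\qquad\phi_3=\frac{\beta\,\theta\phi_2}u.
\end{equation}
For large $n$ we have $E_n\sim\mathcal A\,n^{2u-5/2}$, so the Meijer function behaves as $\beta^{3-4u}/\Gamma(\frac52-2u)$. Thus $\phi_1$ and $\phi_2$ vanish at threshold, and $c_3=\mathcal A/[2\Gamma(\frac12-2u)]$, which is the value in Eq.~(\ref{c}).

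\paragraph{The last two components.} Near threshold the Dalitz region satisfies $\lambda,a,b\lesssim\beta^2$ and $|a-b|\lesssim\beta(a+b)$. With the weight in Eq.~(\ref{mellin}), the three-particle cuts of $K$ and $T_0$ are therefore of order $\beta^{1-4u}$ and $\beta^{3-4u}$. They do not affect $c_4$ or $c_5$.

The two-particle cuts involve on-shell one-loop integrals. The on-shell self-energy integral with massive index $m$ equals
\[
\frac{\Gamma(m+\nu-2)\,\Gamma(4-m-2\nu)}{\Gamma(m)\,\Gamma(4-m-\nu)}.
\]
The triangle reduces to the case $m=2$ when its two massive lines are combined with a Feynman parameter. This gives
\begin{equation}\label{cuts}
\frac1\pi\im T_0\Big|_{2}=\frac{\beta h}{uu_1},\qquad\frac1\pi\im K\Big|_{2}=-\frac{\beta h}u\,\re{}_2F_1\big(1,1+u;\tfrac32;z+i0\big).
\end{equation}
We have $u_1T_0=J-2T_3$ by Eq.~(\ref{r1}), and $\im J={\cal O}(\beta^{1-4u})$ by Eq.~(\ref{sJ}). Equation~(\ref{y}) then gives $\phi_4\to-2h/u$, that is, $c_4=-h$.

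The singular part of the Gauss function at $z=1$ is
\[
\frac{\sqrt\pi\,\Gamma(\frac12+u)}{2\,\Gamma(1+u)}\,z^{-1/2}(1-z)^{-1/2-u},
\]
and $\re(1-z-i0)^{-1/2-u}=-\sin(\pi u)\,(z-1)^{-1/2-u}$. Hence
\[
\phi_5\to2\sqrt\pi\,\sin\pi u\;\frac{\Gamma(\frac12+u)\Gamma(1-2u)}{\Gamma(1-u)}\,\beta^{-2u}=2\pi\tan\pi u\;(4\beta^2)^{-u},
\]
which fixes $c_5$.

\paragraph{Solution.} The last two equations in (\ref{sys}) are solved by quadratures. For $|\re u|<1/2$,
\begin{align}
\phi_4&=-\frac{2h}u+u\int_0^\beta\dd\beta'\,g_+\,(\phi_1+2\phi_2),\nonumber\\
\phi_5&=(s-4)^{-u}\Big[2\pi\tan\pi u-u\int_0^\beta\dd\beta'\,g_+\,(s'-4)^u\Big(\frac{\phi_2}{\beta'}+\phi_4\Big)\Big],\label{quad}
\end{align}
where $s'=4/(1-\beta'^2)$. Equations~(\ref{meijer}) and (\ref{quad}) give $\phi$ exactly in $u$.

Iterating Eq.~(\ref{can}) instead gives the expansion in $u$ to all orders:
\begin{equation}\label{hpl}
\phi=\frac2u\sum_{k\ge0}u^k\sum_{\sigma_1,\dots,\sigma_k\in\{+,-,0\}}H_{\sigma_1\dots\sigma_k}(\beta)\;A_{\sigma_1}\cdots A_{\sigma_k}\,C.
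\end{equation}
The $H$ are harmonic polylogarithms in the $\pm$ basis~\cite{RV,Maitre}. They are defined by $H_{\sigma\tau\dots}=\int_0^\beta\dd\beta'\,g_\sigma H_{\tau\dots}$, except that $H_{0\dots0}=\ln^k\beta/k!$ for $k$ zeros, and the term $k=0$ of the sum is $C$.

\subsection{Contribution to the Total Rate}

We denote the imaginary parts of $sK$, $T_3$, $J$ and $xS_0$, divided by $\pi$, by $\kappa$, $\tau$, $j$ and $\sigma$. From Eqs.~(\ref{basis}), (\ref{y}), (\ref{sJ}) and (\ref{sS0}),
\begin{align}
\kappa&=\frac{\phi_5-\phi_1-\phi_2}u,&\tau&=\frac{\phi_1+(2+\beta^2)\phi_2+\beta(\phi_3+\phi_4)}4,\nonumber\\
j&=\frac{\phi_1+2(1-x)\phi_2+\beta\phi_3}{2u_1},&\sigma&=\frac{(1+2x)uj-2x\phi_1-2x(1-x)\phi_2}{u_1u_2}.\label{aux}
\end{align}
The counterterm~(\ref{ct}) splits as
\begin{equation}
B^{\rm ct}_\Theta=\rho_\Theta\,\frac{4x\delta}\beta+b_0\,(\theta-\eta_\Theta)\rho_\Theta,\qquad b_0=\frac{3h\beta}{uu_2}.
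\end{equation}
We absorb its first term by defining $b_1=\im Z_1/\pi+4x\delta/\beta$, and set $b_i=\im Z_i/\pi$ for $i=2,3,4$. The reduction in Appendix~\ref{aZ} gives
\begin{align}
b_1&=\Big(\frac12-x\Big)\kappa+\frac{(4-3u)j-2(2-4u+3u^2)\tau}{u_1u_2}+\frac{3x}{u_2}\Big[\frac1\beta\Big(\phi_4+\frac{2h}u\Big)-\phi_1\Big],\label{b1}\\
b_2&=\frac{2(1-2u)\tau-j+2x(\phi_1+\phi_2)}{u_1u_2}+\frac{3-2u}{u_2}\,\sigma,\label{b2}\\
b_3&=\frac{u\beta^2}{2u_1}\,\kappa+\frac{2u_1\tau-(1-2u)j-x(\phi_1+\phi_2)}{u_1^2},\label{b3}\\
b_4&=\frac{2x}{u_1u_2^2}\Big\{(2-7u+u^2)j-2u_2(1-2u)\tau+\big[1-(1-2u)x\big]\phi_1+(1-u_2x)\phi_2\Big\}\nonumber\\
&\quad-\frac{(4-u)u_1}{u_2^2}\,\sigma-\frac{u_1}{u_2}\,\beta^2b_3.\label{b4}
\end{align}
The Borel function of the vector rate is then
\begin{equation}\label{BV}
\boxed{\;B_V=(1+2x)\,b_1+b_2+2\,b_3+b_4-2x\,b_0.\;}
\end{equation}

\section{Heavy Quark Production through the Axial-Vector, Scalar and Pseudoscalar Currents}\label{sASP}

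The argument of Section~\ref{sreal} holds for each current, and the real radiation integrands are built from the same four structures:
\begin{align}
\cM_A&=\beta^2\cM_1+(1+2x)\cM_2+2(1-2x)\cM_3+\cM_4,\nonumber\\
\cM_S&=\beta^2\cM_1+\cM_2+4x\,\cM_3,\label{MASP}\\
\cM_P&=\cM_1+\cM_2.\nonumber
\end{align}
In every case $\cM_1$ is multiplied by $\rho_\Theta$, so the counterterm combines with $Z_1$ as before. The factor $(\theta-\eta_\Theta)\rho_\Theta$ equals $4x$, $8x-1$ and $-1$ for $A$, $S$ and $P$. Therefore
\begin{equation}\label{BASP}
\boxed{\;\begin{aligned}
B_A&=\beta^2b_1+(1+2x)\,b_2+2(1-2x)\,b_3+b_4+4x\,b_0,\\
B_S&=\beta^2b_1+b_2+4x\,b_3-(1-8x)\,b_0,\\
B_P&=b_1+b_2-b_0.
\end{aligned}\;}
\end{equation}
Each $b_i$ has a simple pole at $u=0$. Appendix~\ref{afirst} shows that these poles cancel in all four rates, and that the finite parts are the known ${\cal O}(\alpha)$ corrections.

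\section{Transition to $\MS$ and QCD}\label{sQCD}

A chain of $\MS$ renormalized massless quark loops multiplies the gluon propagator by
\[
\sum_{n\ge0}\Big[\frac{\alpha_s(\mu)}\pi\,\frac{T_Fn_l}3\,\ln\frac{k^2}{e^{5/3}\mu^2}\Big]^n.
\]
Each logarithm is generated by $-\partial/\partial u$. Restoring the colour factors gives
\begin{equation}\label{main}
\frac{R^\Theta}{N_c}=r^{(0)}_\Theta+C_F\sum_{n\ge0}\Big(\frac{\alpha_s(\mu)}\pi\Big)^{n+1}\Big(-\frac{T_Fn_l}3\Big)^n\frac{\partial^n}{\partial u^n}\Big[\Big(\frac{e^{5/3}\mu^2}{M^2}\Big)^uB_\Theta(u,\beta)\Big]_{u=0}+\dots,
\end{equation}
where the omitted terms have fewer powers of $n_l$. Together with Eqs.~(\ref{BV}) and (\ref{BASP}), this is the main result of the paper. The large-$\beta_0$ approximation follows from the replacement $-T_Fn_l/3\to\beta_0/4$.

The term $n=1$ is the one calculated in Ref.~\cite{HT}. In the notation of that paper,
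\begin{equation}\label{dict}
\tilde r^{(1)}_\Theta=B_\Theta(0,\beta),\qquad\delta^{(2)}_\Theta=-\frac13\Big[\frac\partial{\partial u}+\ln\frac{4s}{M^2}\Big]B_\Theta\Big|_{u=0}.
\end{equation}

The structure of the higher terms can be read off from Eq.~(\ref{hpl}). The $k$-th term of that sum enters $\kappa$ with the power $u^{k-2}$, and enters the other functions in Eq.~(\ref{aux}) with the power $u^{k-1}$. \emph{The coefficient of $\alpha_s^{n+1}n_l^n$ at $\mu=M$ is therefore a linear combination of harmonic polylogarithms of $\beta$ of weight at most $n+2$.} Its coefficients are Laurent polynomials in $\beta$, with constants made of rational numbers, $\ln2$ and zeta values. No elliptic function appears at any order. Appendix~\ref{afour} lists all polylogarithms needed at ${\cal O}(\alpha_s^3n_l^2)$.

The poles at half-integer $u$ can also be located exactly. The Taylor coefficients of $E$, $y$ and $K$, given in Eqs.~(\ref{E}) and (\ref{taylor}), have poles only at integer $u$. They grow at most like a power of $n$, locally uniformly in $u$. Continuation in $s$ by the linear system~(\ref{sys}) creates no further poles. Hence $B_\Theta-B^{\rm ct}_\Theta$ is analytic for all non-integer $u$. At every energy above threshold, all poles at half-integer $u$, and so all renormalons with odd powers of $\Lambda_{\rm QCD}$, are those of the pole mass in Eq.~(\ref{ct}). This is what the operator product expansion predicts.

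\section{Secondary Quarks of Arbitrary Mass}\label{sm}

The calculation of Ref.~\cite{HT} assumes that the mass $m$ of the quark in the inner loop is much smaller than $M$. The virtual corrections are known for general $m$~\cite{Ahmed}. The function $B_\Theta$ removes the restriction for the total rate, by the Mellin--Barnes method of Ref.~\cite{BM}.

In on-shell QED the second order correction is~\cite{HT}
\begin{equation}
\tilde r^{(2)}_{\Theta,q}=\frac13\int_{4m^2}^\infty\frac{\dd\lambda^2}{\lambda^2}\,r^{(1)}_\Theta(\lambda^2)\,R_{q\bar q}(\lambda^2),\qquad R_{q\bar q}=\Big(1+\frac{2m^2}{\lambda^2}\Big)\sqrt{1-\frac{4m^2}{\lambda^2}}.
\end{equation}
The Mellin transform of $r^{(1)}_\Theta$ is given by Eq.~(\ref{mellin}). That of $R_{q\bar q}$ is
\[
\int_{4m^2}^\infty\frac{\dd\lambda^2}{\lambda^2}\,\lambda^{2u}R_{q\bar q}=(4m^2)^u\,\frac{3\sqrt\pi}4\,\frac{u_1\Gamma(-u)}{\Gamma(\frac52-u)}.
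\]
For $-1<c<0$ both $\lambda^{-2c}r^{(1)}_\Theta$ and $\lambda^{2c}R_{q\bar q}$ are square integrable with respect to $\dd\lambda^2/\lambda^2$. Parseval's theorem therefore gives the absolutely convergent representation
\begin{equation}\label{MB}
\tilde r^{(2)}_{\Theta,q}=\frac{\sqrt\pi}4\int_{c-i\infty}^{c+i\infty}\frac{\dd u}{2\pi i}\,\Big(\frac{4m^2}{M^2}\Big)^u\,\frac{u_1\,\Gamma(1+u)\,\Gamma(-u)^2}{\Gamma(\frac52-u)}\,B_\Theta(u,\beta).
\end{equation}
It holds for all $m$, $M$ and $s>4M^2$, and includes the emission of real secondary pairs.

The double pole at $u=0$ contributes $-\frac13[\partial_u+\ln(m^2/M^2)+\frac53]B_\Theta|_{u=0}$. By Eq.~(\ref{dict}) this is the small mass formula of Ref.~\cite{HT}. The next pole lies at $u=1/2$, where $\delta\approx1/(1-2u)$. It contributes
\begin{equation}
\frac{\pi^2}2\,\frac mM\,(\theta-\eta_\Theta)\,r^{(0)}_\Theta.
\end{equation}
Any other insertion is treated by replacing the Mellin transform of $R_{q\bar q}$.

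\section{The Region of Small $\beta$}\label{sthr}

The three constants in Eq.~(\ref{c}) multiply solutions proportional to $\beta^{-2u}$, $\beta^0$ and $\beta^{-4u}$, each times a power series in $\beta$. They correspond to gluon virtualities of order $M^2\beta^2$, $M^2$ and $M^2\beta^4$. We write
\begin{equation}
B_\Theta=B^{\rm p}_\Theta+B^{\rm h}_\Theta+B^{\rm us}_\Theta
\end{equation}
for these potential, hard and ultrasoft parts, in the language of Ref.~\cite{BS}. The counterterm is included in $B^{\rm h}_\Theta$.

\paragraph{Potential part.} The solution proportional to $c_5$ has only a fifth component, $\phi_5=2\pi\tan\pi u\,(s-4)^{-u}$. Collecting the coefficient of $\kappa$ gives, exactly in $\beta$,
\begin{equation}\label{pot}
B^{\rm p}_\Theta=\frac{2\pi\tan\pi u}u\,\Big(\frac{M^2}{s-4M^2}\Big)^u\,p_\Theta,
\end{equation}
\begin{align*}
p_V&=\frac{1-4ux-2u_1(2+3u)x^2}{u_1u_2},&p_A&=\frac{\beta^2}2\Big[\frac{(1+u)(1-2x)}{u_1}-\frac{u\beta^2}{u_2}\Big],\\
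p_S&=\beta^2\Big[\frac12-x+\frac{2ux}{u_1}\Big],&p_P&=\frac12-x.
\end{align*}
At threshold $p_V\to3/8$ and $p_P\to1/4$, while $p_A$ and $p_S$ both tend to $\beta^2(1+u)/(4u_1)$. The proportionality between the two $S$-wave rates and between the two $P$-wave rates, noted in Ref.~\cite{HT} for one light quark loop, thus holds for any number of loops.

\paragraph{Hard part.} The solution proportional to $c_4$ has $\phi_1=\phi_2=\phi_3=0$ and $\phi_4=-2h/u$. The part of Eq.~(\ref{cuts}) that is regular at $z=1$ gives
\begin{equation}
\tau=-\frac{h\beta}{2u},\qquad\kappa=\frac{h\,s\beta}{u(1+2u)}\;{}_2F_1\big(1,1+u;\tfrac32+u;1-z\big).
\end{equation}
Inserting these into Eqs.~(\ref{b1})--(\ref{b4}) yields
\begin{equation}\label{hard}
\frac{B^{\rm h}_\Theta}{r^{(0)}_\Theta}=-\frac{2h\,d_\Theta}{(1+2u)u_1u_2}+{\cal O}(\beta^2),
\end{equation}
\[
d_V=u_1(4+3u),\qquad d_A=2-3u^2,\qquad d_S=(1+u)(1-3u),\qquad d_P=3(1-u-u^2).
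\]
The $S$-wave short distance factors were first summed to all orders in Ref.~\cite{BC}.

\paragraph{Ultrasoft part.} This part comes from the three-particle cut. The leading soft terms in $\cM_1$ combine to $-(a-b)^2/(4a^2b^2)$, so $B^{\rm us}_\Theta/r^{(0)}_\Theta$ is of order $\beta^{2-4u}$ for all currents. For $V$ and $P$ the leading term is dipole radiation,
\[
\int\dd a\,\dd b\,\cM_1\to\frac43\int_\lambda^{\beta^2}\dd\varepsilon\,(\beta^2-\varepsilon)^{3/2}\,\frac{(2\varepsilon^2+\lambda^2)\sqrt{\varepsilon^2-\lambda^2}}{\varepsilon^4},
\]
where $\varepsilon$ is the photon energy. In Eq.~(\ref{mellin}) this gives two Euler beta functions, with the result
\begin{equation}\label{us}
\frac{B^{\rm us}_{V,P}}{r^{(0)}_{V,P}}=-\frac{12\,u_1\,c_3\,\beta^{2-4u}}{u(1-2u)(3-2u)(1-4u)(3-4u)}\,\big[1+{\cal O}(\beta^2)\big].
\end{equation}

\paragraph{Comparison.} At first order in $u$, Eqs.~(\ref{pot}) and (\ref{hard}) reproduce the three terms of the threshold expansion displayed for each of the four currents in Section~7 of Ref.~\cite{HT}. The $\beta^3$ coefficient of $B^{\rm h}_P$ is $2h(2+u)/[u(1+2u)(3+2u)]$. Adding Eq.~(\ref{us}) and using Eq.~(\ref{dict}) reproduces the $\beta^3$ term of $\delta_P^{(2)}$ as well.

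At second order in $u$, the coefficient of $N_cC_F(T_Fn_l/3)^2(\alpha_s/\pi)^3$ in $R^V$ is
\begin{equation}
\frac{3\pi^2}4\Big[\Big(\ln\frac{4\beta^2M^2}{\mu^2}-\frac53\Big)^2+\frac{2\pi^2}3\Big]-6\beta\Big[\Big(\ln\frac{M^2}{\mu^2}-\frac{11}{12}\Big)^2+\frac{59}{16}+\frac{2\pi^2}3\Big]+{\cal O}(\beta^2\ln^2\beta).
\end{equation}
At $\mu=M$ the second term corresponds to $-C_FT_F^2n_l^2\big(\frac{163}{162}+\frac{4\pi^2}{27}\big)$ in the three-loop matching coefficient of the vector current, in agreement with Ref.~\cite{MPSS}.

\section{Summary}\label{ssum}

We have calculated the Borel transforms of the total rates for heavy quark pair production at leading order in $1/n_l$, for the vector, axial-vector, scalar and pseudoscalar currents and for all energies above threshold. The results are Eqs.~(\ref{BV}) and (\ref{BASP}), with the functions given in Eqs.~(\ref{meijer}), (\ref{quad}) and (\ref{hpl}). They extend the analytic ${\cal O}(\alpha_s^2n_l)$ corrections to every order $\alpha_s^{n+1}n_l^n$, where only harmonic polylogarithms occur. They also give the exact dependence on the mass of one secondary quark loop, the three components of the threshold expansion, and all Taylor coefficients of the correlators.

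\appendix

\section{Relations among the Two-Loop Integrals}\label{aIBP}

\subsection{Sunrise Integrals}

Route $q$ through the massless line and put $r=k-l$. The angular average of $[(r+q)^2]^{-\nu}$ has the expansion
\[
\sum_{n\ge0}\frac{(\nu)_n(\nu-1)_n}{n!\,(n+1)!}\,\frac{(-s)^n}{(r^2)^{\nu+n}}.
\]
The vacuum integral of Ref.~\cite{Vlad} then gives, with $w=n+u$,
\begin{equation}
I(0,m_1,m_2,0)=\sum_{n\ge0}s^n\,\frac{\Gamma(1-u)\,(1+u)_n\,\Gamma(w+m_1-1)\,\Gamma(w+m_2-1)\,\Gamma(w+m_1+m_2-3)}{n!\,(n+1)!\;\Gamma(m_1)\,\Gamma(m_2)\,\Gamma(2w+m_1+m_2-2)}.
\end{equation}
Write $\langle\psi\rangle=\sum_n\psi(n)E_nz^n$, so that $\omega=\langle w\rangle$. Comparing $\Gamma$ functions, we find
\begin{gather}
S_0=\Big\langle\frac w{(n+1)(w-1)}\Big\rangle,\qquad S_1=\Big\langle\frac w{2(n+1)}\Big\rangle,\qquad sS_2=\langle n\rangle,\qquad usJ=\Big\langle\frac{nw}{w-1}\Big\rangle,\nonumber\\
S_2^-=\Big\langle\frac{uu_1}{n+1}\Big\rangle,\qquad S_1^-=\Big\langle\frac{uu_1(2w-1)}{(n+1)(w-1)^2}\Big\rangle,\qquad\omega^-=\Big\langle\frac{2uu_1(2w-1)}{(w-1)^2}\Big\rangle.
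\end{gather}
In particular,
\begin{equation}\label{ssum1}
sS_2+\overline{S_2^-}+2u\overline{S_1}=\overline\omega,\qquad(\theta+u)J=x\Big(\frac{\theta^2E}u+\theta E\Big).
\end{equation}

The recurrence $n^2(2w-1)E_n=2(w-1)^3E_{n-1}$ implies, for any function $\psi$,
\[
\big\langle n^2(2w-1)\,\psi(n-1)\big\rangle=2z\,\big\langle w^3\psi(n)\big\rangle,
\]
where the sum on the left starts at $n=1$. The choice $\psi=1$ gives Eq.~(\ref{hyp}). The choices $\psi=1/w$, $1/(n+1)$ and $1/w^2$ give, in turn,
\begin{align}
2u_1J&=\beta^2\theta^2E/u+(1-2x)\,\theta E+\omega,\label{sJ}\\
u_1S_1&=\omega/2-uJ-x\,\theta E,\label{sS1}\\
u_1x\,\omega^-&=u\omega-4u^2J-2u(1-2u)xE.\label{som}
\end{align}
Partial fractions, with $(n+1)-(w-1)=u_2$, give
\begin{equation}\label{sS0}
u_1u_2S_0=usJ-\omega-2u_1S_1,\qquad u_2S_1^-=\omega^-/2-u\,(u_1S_0+E-2S_1).
\end{equation}

\subsection{Integration by Parts}

Let ${\bf i}^\pm$ raise or lower the index of line $i$. The operators $\partial_k\cdot k$ and $\partial_k\cdot(k-l)$ give the identities~\cite{CT}
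\begin{align}
4-2n_1-n_2-\nu+2n_1{\bf1}^+-n_2{\bf2}^+({\bf1}^--2+s)-\nu\,{\bf5}^+({\bf1}^--{\bf3}^-)&=0,\tag{I}\\
4-n_1-n_2-2\nu-n_1{\bf1}^+({\bf5}^--{\bf3}^-)-n_2{\bf2}^+({\bf5}^--{\bf4}^-)&=0.\tag{II}
\end{align}
Their mirror images under $1\leftrightarrow3$, $2\leftrightarrow4$ are called (I$'$) and (II$'$). Dimensional analysis adds
\begin{equation}
\theta=4-\nu-\sum_{i=1}^4n_i+\sum_{i=1}^4n_i\,{\bf i}^+.\tag{III}
\end{equation}

Applying (I$'$), (II$'$), (I) and (III) to $T_0$ gives, in this order,
\begin{align}
u_1T_0&=J-2T_3,\label{r1}\\
T_3^-&=(1-2u)T_0+S_1,\label{r2}\\
(4-s)T_2&=uT_0+S_1-J-2Y,\label{r3}\\
(\theta+u)T_0&=T_3+2T_2+Y.\label{r4}
\end{align}
Applying (II$'$) to $T_1$ and (I$'$) to $T_1^-$, and eliminating $I(2,1,2,0)^-$, gives
\begin{equation}\label{r5}
u_2T_1^-=-2(1-2u)T_1-2T_3-uT_0.
\end{equation}

Let $\dot K=I(2,1,1,1)$. On $K$, the identities (I), (II) and (III) read
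\[
(4-s)\dot K=uK+T_3,\qquad\dot K^-=T_2-uK,\qquad(\theta+\nu)K=4\dot K.
\]
The first and third give the first of Eqs.~(\ref{odes}). Shifting the first by $u\to u-1$ and using the second, together with Eqs.~(\ref{r2}) and (\ref{r3}), gives
\begin{equation}\label{r6}
u_1K^-=u(4-s)K+(1-3u)T_0+J+2Y.
\end{equation}

One more relation is needed, for $Y$. Let $X_m$ be the integral $I(1,1,m,0)$ with the extra numerator $2q\cdot(k-l)$. The operator $q\cdot\partial_k$ applied to $I(1,1,m,0)^-$ and the operator $q\cdot\partial_l$ applied to $T_0$ give
\begin{align}
-uX_m&=\big[sI(2,1,m,0)-sI(1,2,m,0)-\overline{I(0,2,m,0)}\,\big]^-,\label{X}\\
\nu X_1^+&=sT_3-\overline{S_1}-X_2.\nonumber
\end{align}
For $m=1$, Eq.~(\ref{X}) shifted by $u\to u+1$ reads $-\nu X_1^+=sY-\overline{S_1}$. Hence
\[
X_2=sY+sT_3-2\overline{S_1}.
\]
For $m=2$, Eq.~(\ref{X}) and (II$'$) give
\[
-uX_2=s\big[(1-2u)Y+T_3-S_2\big]-\overline{S_2^-}.
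\]
Eliminating $X_2$ and using Eq.~(\ref{ssum1}), we obtain
\begin{equation}\label{rY}
u_1Y=-(1+u)T_3+x\,\overline\omega.
\end{equation}

Now insert Eqs.~(\ref{r1}), (\ref{rY}), (\ref{sJ}) and (\ref{sS1}) into Eq.~(\ref{r3}). With the definition~(\ref{y}) the result is
\begin{equation}\label{rT2}
u_1T_2=-\frac x2\,(y+\theta E+\overline\omega).
\end{equation}
Equation~(\ref{r4}) then becomes $2\theta T_3=x\,(y+2\theta E+\theta^2E/u)$. Comparison with the derivative of Eq.~(\ref{y}) gives
\[
\beta\theta\big[\beta(y+\theta^2E/u)\big]=-(2+\beta^2)\theta^2E-u\,\theta E.
\]
Subtracting Eq.~(\ref{hyp}) divided by $u$ yields the second of Eqs.~(\ref{odes}).

\subsection{Reduction of the Four Structures}\label{aZ}

In this subsection polynomials in $x$ are dropped, since they have no cut.

For $Z_1$, Eq.~(\ref{r5}) gives
\begin{equation}
Z_1=\Big(\frac s2-1\Big)K+\frac{(4-3u)T_0-2T_3-6u_1T_1}{u_2}.
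\end{equation}
Equations~(\ref{rY}) and (\ref{rT2}) give $u_1T_1=-(1+u)T_3-\frac x2(y-uE)$. With Eq.~(\ref{r1}) this leads to Eq.~(\ref{b1}).

For $Z_2$ we use $D_4=D_2+D_3-D_1-2q\cdot(k-l)$, which implies $N+S_0=-X_1$ up to a constant. Equation~(\ref{X}) gives $uZ_2=Y^--xS_1^-$. Equation~(\ref{rY}), shifted by $u\to u-1$, reads $u_2Y^-=-uT_3^-+x\omega^-$. With the second of Eqs.~(\ref{sS0}) we find
\begin{equation}
u_2Z_2=-T_3^-+\frac{x\omega^-}{2u}+x\,(u_1S_0+E-2S_1).
\end{equation}
Equations~(\ref{r1}), (\ref{r2}) and (\ref{sS1}) give
\begin{equation}\label{T3m}
u_1T_3^-=(1-3u)J-2(1-2u)T_3+\omega/2-x\,\theta E.
\end{equation}
Inserting this and Eq.~(\ref{som}), and eliminating $S_1$ by the first of Eqs.~(\ref{sS0}), leads to Eq.~(\ref{b2}).

For $Z_3$, Eqs.~(\ref{r6}), (\ref{r1}) and (\ref{rY}) give Eq.~(\ref{b3}) directly.

For $Z_4$ we shift Eqs.~(\ref{r6}) and (\ref{r1}) by $u\to u-1$, using $J^-=-uS_0$:
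\[
u_2K^{--}=u_1s\beta^2K^-+(4-3u)T_0^--uS_0+2Y^-,\qquad u_2T_0^-=-uS_0-2T_3^-.
\]
It follows that
\begin{equation}
u_2^2Z_4=2u_2xT_3^-+x^2\omega^--(4-u)u_1xS_0-u_1u_2\beta^2Z_3.
\end{equation}
Equations~(\ref{T3m}) and (\ref{som}) turn this into Eq.~(\ref{b4}).

\section{Expansions}\label{aexp}

\subsection{The First Order Correction}\label{afirst}

Let $p=(1-\beta)/(1+\beta)$, $\chi=-\ln p$ and $\Lambda=\ln[s(s-4)^2]$. Up to terms of order $u$, Eq.~(\ref{hpl}) gives
\begin{gather*}
\phi_1=0,\qquad\phi_2=2\chi,\qquad\phi_3=\frac2u-2\Lambda,\qquad\phi_4=-\frac2u,\\
\kappa=16\,{\rm Li}_2(p)+8\,{\rm Li}_2(-p)-4\chi\ln\big[(1+p)(1-p)^2\big].
\end{gather*}
To the same accuracy,
\begin{align}
b_0&=\frac{3\beta}{2u}+\frac{3\beta}4,\nonumber\\
b_1&=\frac{2\beta}u+\Big(\frac12-x\Big)\kappa-\beta\Lambda+\frac{7\beta}2+\chi,\nonumber\\
b_2&=-\frac\beta{2u}-\frac{1-3x}2\,\beta+\Big(\frac12-2x+3x^2\Big)\chi,\\
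b_3&=-\frac\beta u-\beta+\beta^2\chi,\nonumber\\
b_4&=\frac{(1-2x)\beta}{2u}-\frac{1+10x}4\,\beta-\Big(\frac12-6x+10x^2\Big)\chi.\nonumber
\end{align}
The poles cancel in Eqs.~(\ref{BV}) and (\ref{BASP}). The finite parts equal the four functions $\tilde r^{(1)}_\Theta$ quoted in Ref.~\cite{HT}, for all $\beta$.

\subsection{The Functions Needed at ${\cal O}(\alpha_s^3n_l^2)$}\label{afour}

Write $\phi=\frac2u\,(c_3\Phi+c_4\Phi^{\rm h}+c_5\Phi^{\rm p})$. Let the letters $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ stand for the kernels $g_+$, $g_-$, $g_-+2g_0$ and $3g_-+4g_0$, with $H$ linear in each letter. The non-zero components of the last two solutions are
\begin{equation}
\Phi^{\rm p}_5=(z-1)^{-u},\qquad\Phi^{\rm h}_4=1,\qquad\Phi^{\rm h}_5=-u\hw a+u^2\hw{ca}-u^3\hw{cca}+u^4\hw{ccca}-\dots.
\end{equation}
The first solution is
\begin{align}
\Phi_1&=u^2\hw{ba}-u^3\hw{bad}+\dots,\nonumber\\
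\Phi_2&=u\hw a-u^2\hw{ad}+u^3(\hw{add}-3\hw{aaa})+\dots,\nonumber\\
\Phi_3&=1-u\hw d+u^2(\hw{dd}-3\hw{aa})+u^3(3\hw{daa}+3\hw{aad}-\hw{aba}-\hw{ddd})+\dots,\nonumber\\
\Phi_4&=2u^2\hw{aa}+u^3(\hw{aba}-2\hw{aad})+\dots,\\
\Phi_5-\Phi_1-\Phi_2&=-u\hw a+u^2(\hw{ad}-\hw{ba}-\hw{ca})\nonumber\\
&\quad+u^3(\hw{cca}+\hw{cad}+\hw{bad}-\hw{add}+\hw{aaa})\nonumber\\
&\quad+u^4(\hw{addd}-\hw{ccca}-\hw{ccad}-\hw{cadd}-\hw{badd}\nonumber\\
&\qquad\quad+5\hw{caaa}+3\hw{baaa}-3\hw{adaa}-\hw{aaad})+\dots.\nonumber
\end{align}
These terms determine $B_\Theta$ through order $u^2$, and so the $\alpha_s^3n_l^2$ corrections to all four rates.

\subsection{High Energies}

Let $\mathcal N=x^u\sin(\pi u)/(\pi u)$. For $x\to0$ the integral $T_3$ is power suppressed, while $J$, $S_0$ and $K$ tend to their massless values. This gives
\[
\tau\to0,\qquad j\to\frac{\mathcal N}{uu_1},\qquad\sigma\to\frac{\mathcal N}{u_1^2u_2},\qquad\kappa\to-2\mathcal N\,\Sigma,
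\]
where the massless two-loop integral is~\cite{Kazakov,Broadhurst}
\[
\Sigma=\sum_{k\ge1}(-1)^{k+1}\Big[\frac1{(k-u)^2}-\frac1{(k+u)^2}\Big].
\]
Equations~(\ref{BV}) and (\ref{BASP}) become
\begin{align}
B_{V,A}&\to\frac{2\mathcal N}{u_1u_2}\Big[\frac1{u_1^2}-\frac1{u_2^2}-\Sigma\Big]=\frac{8\mathcal N}{u_2}\sum_{k\ge2}\frac{(-1)^kk}{(k^2-u_1^2)^2},\\
B_{S,P}&\to\mathcal N\Big[\frac3{uu_1u_2}+\frac1{u_1^2}-\frac1{u_2^2}-\Sigma\Big]-\frac{3h}{uu_2}.
\end{align}
The first line is the massless result of Refs.~\cite{Beneke93,Broadhurst} for all $u$. Through Eq.~(\ref{dict}), the second line gives
\[
\delta^{(2)}_{S,P}\to\tfrac14\ln^2x-\big(\ln2+\tfrac14\big)\ln x+\zeta(3)+\tfrac32\zeta(2)-\tfrac32\ln2-\tfrac43,
\]
in agreement with Ref.~\cite{HT}.

\subsection{Small Momenta}

Equations~(\ref{odes}) are first order recurrences for the coefficients of $z^n$ in $y$ and $K$:
\[
\big(n+\tfrac12\big)y_{n+1}=ny_n-u(2n+u)E_n,\qquad(n+1)K_n=(n+u)K_{n-1}+T_{3,n}.
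\]
Here $y_0=0$, and $T_{3,n}$ follows from Eq.~(\ref{y}). The solutions are
\begin{equation}\label{taylor}
y_n=-\frac{u\,\Gamma(n)}{\Gamma(n+\frac12)}\sum_{k=0}^{n-1}(2k+u)\,\frac{\Gamma(k+\frac12)}{k!}\,E_k,\qquad K_n=\frac{(1+u)_n}{(n+1)!}\sum_{k=0}^n\frac{k!\;T_{3,k}}{(1+u)_k}.
\end{equation}
For $n\to\infty$ the first sum becomes a very well poised ${}_5F_4$. Dougall's theorem then gives $y_n\sim-2h\sqrt\pi/(u\sqrt n)$, which confirms $c_4=-h$ independently of Section~\ref{sbc}.

Before imaginary parts are taken, Eqs.~(\ref{b1})--(\ref{b4}) hold for the $Z_i$ themselves. One replaces $\kappa,\tau,j,\sigma,\phi_i$ by $sK,T_3,J,xS_0,f_i$ and omits the term $2h/u$. Only polynomials in $x$ were dropped, so the coefficients of $z^n$ with $n\ge1$ are exact. Equations~(\ref{E}) and (\ref{taylor}) therefore give these coefficients as finite sums, for every $n$ and all four currents. They are the quantities computed one at a time in Refs.~\cite{GS,BMR}.

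As an example, Ref.~\cite{GS} gives for the coefficient of $z$ in the square bracket of Eq.~(\ref{BVZ}), in our normalization,
\[
-\frac{u^2u_1(2+u)(81+92u+29u^2+3u^3)}{90\,(1+2u)(3+2u)}\,E_0.
\]
We have compared the rational factor at the point $u=3$. There, in units of $E_0$,
\[
E_{1,2,3}=\tfrac{54}7,\tfrac{192}7,\tfrac{16000}{231},\qquad y_{1,2,3}=-18,-\tfrac{624}7,-\tfrac{2112}7,\qquad K_{0,1,2}=\tfrac{27}{14},\tfrac{52}7,\tfrac{4408}{231},
\]
and both expressions equal $233/21$.

\end{document}
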